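\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\overline{p}}
\newcommand{\q}{\overline{q}}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\Sr}{\Sigma_{\mathrm{r}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\begin{document}
\title{Open mapping theorems for modal spaces and well-quasi-orders}
\author{Claude}
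\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the duals of finitely presented algebras satisfy an open mapping theorem, for the modal logic of the finite acyclic frames in any universal Horn class admitting filtration. This happens exactly when long coloured paths have shortcuts, and it is equivalent to coherence and to the existence of a model completion. For classes specified by a context-free grammar no filtration hypothesis is needed, and the condition says that the derivation order of the grammar is a well-quasi-order. The positive half contains the open mapping theorem for Heyting algebras and uniform interpolation for $\GL$ and $\Grz$. The negative half rests on the circuit lower bound for parity.
\end{abstract}

\vspace{5mm}

In this paper, we find the exact condition under which an open mapping theorem holds in a large family of modal logics. The model for such a theorem is due to van Gool and Reggio \cite{vGR18}: the duals of homomorphisms between finitely presented Heyting algebras are open maps. They deduced from it Pitts' uniform interpolation theorem \cite{Pit92} for intuitionistic propositional logic ($\IPC$), and asked which other logics satisfy a theorem of this kind, and why. We answer both questions for logics of finite acyclic frames defined by Horn conditions and admitting filtration. The reason turns out to be a Ramsey property of paths. When the conditions are inclusions between composites of relations, they form a context-free grammar, and the open mapping theorem holds precisely when the derivation order of this grammar is a well-quasi-order.

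Uniform interpolation has mostly been settled one logic at a time. It holds for $\GL$ \cite{Shav93}, $\Grz$ \cite{Vis96}, $\mathrm{GLP}$ \cite{Sham11} and intuitionistic strong L\"ob logic \cite{FGGS24}, and it fails for $\mathrm{S4}$ \cite{GZ95b}; see \cite{Li26} for a recent negative result. Its relation to coherence and model completions is studied in \cite{Whe76,GZ02,vGMT17,KM19}. Among the general results, Kowalski and Metcalfe \cite{KM19} give a necessary condition for coherence of varieties closed under suitable completions. Uniform interpolation for the $\mu$-calculus \cite{DH00} transfers to certain classes of frames \cite{DLF06}, but the resulting interpolants contain fixed points. Ordinary Craig interpolation holds for canonical logics of universal Horn classes \cite{MV97}. We know of no earlier necessary and sufficient condition covering a comparable family. Our criterion yields model completions for Sacchetti's non-transitive provability logics \cite{Sac01} and for many polymodal logics, and it rules them out for close relatives of these.

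As in \cite{GZ95a,Vis96,vGR18}, we obtain interpolants by building a model inside a product of two finite models. The new point is that a failure of this construction produces a long path without shortcuts. Conversely, such a path allows a hidden variable to compute parity, which no modal formula can do. The passage to well-quasi-orders uses a theorem of Bucher, Ehrenfeucht and Haussler \cite{BEH85}, of which we include a proof. A related condition on paths appears in Shapirovsky and Shehtman's work on local tabularity \cite{SS16}.

Section~\ref{s:duality} collects what we need from duality theory. In Section~\ref{s:main} we state the two main theorems, reduce the first to two propositions, and give applications. Section~\ref{s:grammars} treats grammars and derives the second theorem from the first. The necessity of our condition is proved in Section~\ref{s:parity}. In Section~\ref{s:reduction} its sufficiency is reduced to a lemma on finite Kripke models, whose proof occupies Section~\ref{s:lemma}.

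\begin{notation}
We fix a finite non-empty alphabet $\Sigma$, and write $\Sigma^*$ for the set of words and $\eps$ for the empty word. For $u=a_1\cdots a_n$, we abbreviate $[a_1]\cdots[a_n]$ to $[u]$. We write $R_u$ for the composite $R_{a_1}\cdots R_{a_n}$, read from left to right, so that $R_\eps$ is the identity. The symbols $\p$ and $\q$ denote disjoint finite sets of variables.
\end{notation}

\section{Duality for modal algebras}\label{s:duality}

Our reference for modal logic is \cite{BdRV01}. A \emph{frame} is a set with a binary relation $R_a$ for each $a\in\Sigma$. A map $g$ between frames is a \emph{homomorphism} if it preserves each $R_a$. It is a \emph{p-morphism} if, in addition, $g(x)R_az$ implies $z=g(x')$ for some $x'$ with $xR_ax'$. A \emph{modal algebra} is a Boolean algebra with operators $[a]$, for $a\in\Sigma$, preserving finite meets; we put $\langle a\rangle:=\neg[a]\neg$. The ultrafilters of a modal algebra form both a Stone space and a frame, called its \emph{dual space}, and homomorphisms of algebras correspond to continuous p-morphisms. Congruences correspond to filters closed under all $[a]$, and hence to closed subsets of the dual space which contain all successors of their points.

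For a class $\K$ of finite frames, let $\Lambda(\K)$ be its logic and $\V(\K)$ the corresponding variety. Write $F(\p)$ for the free algebra of $\V(\K)$ on $\p$, and $E(\p)$ for its dual space. The clopen subsets of $E(\p)$ are the sets $\w{\phi}$ defined by formulae $\phi(\p)$, and $\w{\phi}\subseteq\w{\psi}$ iff $\phi\to\psi\in\Lambda(\K)$. We denote by
\[
f\colon E(\p,\q)\to E(\p)
\]
the dual of the inclusion of $F(\p)$ in $F(\p,\q)$. A \emph{$\K$-model} is a frame in $\K$ with a valuation. For points of models, $x\sim_n y$ means that $x$ and $y$ satisfy the same formulae in the variables $\p$ of modal depth at most $n$. The following facts are standard.

\begin{proposition}\label{p:basic}
Let $\K$ be a class of finite frames.
\begin{enumerate}
\item For each $\K$-model $M$, the map $h_M\colon M\to E(\p)$ sending a point to its theory is a p-morphism. The union of the images of these maps is dense.
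\item The relation $\sim_n$ has finitely many classes, each defined by a formula in $\p$.
\item If $x\sim_{n+1}y$ in finite models and $xR_ax'$, then $x'\sim_ny'$ for some $y'$ with $yR_ay'$.
\end{enumerate}
\end{proposition}

A space is \emph{finitely copresented} if it is dual to an algebra that is finitely presented in $\V(\K)$. The variety is \emph{coherent} if finitely generated subalgebras of its finitely presented algebras are finitely presented. The logic $\Lambda=\Lambda(\K)$ is \emph{weakly transitive} if, for some $m\geq1$, the formula $\boxplus p:=\bigwedge_{|u|<m}[u]p$ satisfies $\boxplus p\to[a]{\boxplus}p\in\Lambda$ for all $a$. In that case the congruence generated by $(\phi,\top)$ corresponds to the principal filter of $\boxplus\phi$. Hence finitely copresented spaces are \emph{clopen} subspaces of the spaces $E(\p)$.

Finally, $\Lambda$ has \emph{uniform interpolation} if for every $\phi(\p,\q)$ there is $\phi_R(\p)$ such that, for every $\psi$ in which no variable of $\q$ occurs,
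\[
\phi\to\psi\in\Lambda\iff\phi_R\to\psi\in\Lambda.
\]
Then $\phi_L:=\neg(\neg\phi)_R$ satisfies $\psi\to\phi\in\Lambda\iff\psi\to\phi_L\in\Lambda$ for the same formulae $\psi$.

\section{Open maps and shortcuts}\label{s:main}

Fix a set $\Sr\subseteq\Sigma$ of \emph{reflexive letters}. A \emph{path} of length $n$ in a frame is a sequence
\[
x_0\;R_{a_1}\;x_1\;R_{a_2}\;\cdots\;R_{a_n}\;x_n
\]
in which consecutive points are distinct. A frame is \emph{acyclic} if no path of positive length returns to its starting point, and, for all $x$ and $a$, $xR_ax$ holds exactly when $a\in\Sr$. Subframes (subsets with the induced relations) and binary products of acyclic frames are acyclic. Every non-empty subset $S$ of a finite acyclic frame has a \emph{last} point, that is, a point from which no path of positive length leads into $S$.

A \emph{Horn class} is a class $\C$ of finite frames closed under isomorphisms, subframes and binary products. If $\Sr\neq\emptyset$, we also require that $\C$ contain the finite \emph{chains}, i.e.\ the sets $\{1,\dots,n\}$ with every $R_a$ equal to $\leq$. From now on, $\K$ is the class of acyclic frames in a Horn class $\C$.

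We say that $\C$ \emph{admits filtration} if, for every finite set $\Phi$ of formulae closed under subformulae, there is a number $b$ with the following property. Every $\K$-model $M$ has a surjective homomorphism $\pi\colon M\to X$, with $X\in\C$ of size at most $b$, such that:
\begin{itemize}
\item[(F1)] if $\pi(w)=\pi(w')$, then $w$ and $w'$ satisfy the same formulae of $\Phi$;
\item[(F2)] if $\pi(w)R_a\pi(w')$, $[a]\psi\in\Phi$ and $w\models[a]\psi$, then $w'\models\psi$.
\end{itemize}
The frame $X$ is not required to be acyclic.

A \emph{$k$-colouring} of a path of length $n$ is a sequence $c_1,\dots,c_n$ in a set of size $k$. A \emph{shortcut} is a pair $i<j$ such that
\[
c_i=c_j\quad\text{and}\quad x_{i-1}\;R_{a_i}\;x_j .
\]
The class $\K$ \emph{has shortcuts} if for every $k$ there is $n$ such that all $k$-coloured paths of length $n$, in frames of $\K$, have a shortcut.

\begin{theorem}\label{t:horn}
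Let $\K$ be the class of acyclic frames in a Horn class admitting filtration. The following are equivalent.
\begin{enumerate}
\item Every continuous p-morphism between finitely copresented spaces is open.
\item The logic $\Lambda(\K)$ is weakly transitive and has uniform interpolation.
\item The first-order theory of $\V(\K)$ has a model completion.
\item The variety $\V(\K)$ is coherent.
\item The class $\K$ has shortcuts.
\end{enumerate}
Without the filtration hypothesis, each of \textup{(1)--(4)} still implies \textup{(5)}.
\end{theorem}

Our main source of Horn classes is the following \cite{FP88}. A \emph{grammar} $\G$ is a finite set of productions $a\to u$, with $a\in\Sigma$ and $u\in\Sigma^*$. There is no distinction between terminal and non-terminal letters. Let $L_a$ be the set of words derivable from $a$, including $a$ itself, and put $\Sr:=\{a\mid\eps\in L_a\}$. The finite frames satisfying $R_u\subseteq R_a$ for each production $a\to u$ form a Horn class $\C_\G$; its acyclic members form the class $\K_\G$.

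Write $u\preccurlyeq v$ if $v$ is obtained from $u$ by replacing each letter $a$ with a non-empty word of $L_a$. This \emph{derivation order} is a quasi-order compatible with concatenation. It is a \emph{well-quasi-order} if every infinite sequence of words has terms $u_i\preccurlyeq u_j$ with $i<j$. A word is \emph{self-embedding} if it has the form $ava$ and belongs to $L_a$, for some $a\in\Sigma$ and $v\in\Sigma^*$.

\begin{theorem}\label{t:grammar}
Let $\G$ be any grammar. For $\K=\K_\G$, conditions \textup{(1)--(5)} are equivalent to each other and to each of the following.
\begin{enumerate}\setcounter{enumi}{5}
\item The derivation order of $\G$ is a well-quasi-order.
\item Every sufficiently long word has a self-embedding factor.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:grammar} is derived from Theorem~\ref{t:horn} in Section~\ref{s:grammars}. The substance of Theorem~\ref{t:horn} lies in the next two statements.

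\begin{proposition}\label{p:sufficient}
If $\C$ admits filtration and $\K$ has shortcuts, then $\Lambda(\K)$ is weakly transitive and has uniform interpolation.
\end{proposition}

\begin{proposition}\label{p:necessary}
If $\V(\K)$ is coherent, then $\K$ has shortcuts.
\end{proposition}

\begin{proof}[Proof that Propositions~\ref{p:sufficient} and~\ref{p:necessary} imply Theorem~\ref{t:horn}]
The propositions give (5)$\Rightarrow$(2) and (4)$\Rightarrow$(5). The remaining implications follow known lines \cite{GZ02,vGMT17,vGR18} and do not use filtration.

(2)$\Rightarrow$(1). The closed set $f(\w{\phi})$ is the intersection of the clopen sets $\w{\psi}$ with $\phi\to\psi\in\Lambda(\K)$, so it equals $\w{\phi_R}$. Thus $f$ is open. Let $g\colon A\to B$ be a homomorphism between finitely presented algebras, with generators $\p$ and $\q$ respectively. Add $\p$ to the generators of $B$, with relations identifying each $p$ with $g(p)$. The dual of $g$ is then the restriction of $f$ to a clopen subspace, so it is open.

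(1)$\Rightarrow$(4). A finitely generated subalgebra of a finitely presented algebra $A$ is the image of a homomorphism $F(\p)\to A$. The dual map has clopen image $\w{\psi}$, so the kernel is generated by $(\psi,\top)$.

(2)$\Rightarrow$(3). It suffices to express by a quantifier-free condition on parameters $\p$ in an algebra $A$ that a system
\[
\phi(\p,\q)=\top,\quad\psi_1(\p,\q)\neq\top,\quad\dots,\quad\psi_k(\p,\q)\neq\top
\]
has a solution in some extension of $A$ in the variety. Let $B$ be obtained from $A$ by adjoining generators $\q$ and the relation $\phi=\top$. There is such a solution iff $A\to B$ is injective and each $\psi_j\neq\top$ in $B$. A term $t$ equals $\top$ in $B$ iff
\[
\boxplus\delta\wedge\boxplus\phi\to t\in\Lambda(\K)
\]
for some relation $\delta=\top$ of $A$, in which $\q$ does not occur. By uniform interpolation, $A\to B$ is therefore injective iff $(\boxplus\phi)_R=\top$ in $A$. Likewise, $\psi_j=\top$ in $B$ iff $(\boxplus\phi\to\psi_j)_L=\top$ in $A$.

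(3)$\Rightarrow$(4). Every variety whose theory has a model completion is coherent, by a theorem of Wheeler \cite{Whe76}; see also \cite{KM19}.
\end{proof}

The theorem passes to Heyting algebras with operators. Suppose that $i\in\Sr$ and that $R_iR_aR_i\subseteq R_a$ for all $a\in\Sigma$, in all frames of $\K$. Then $R_i$ is a partial order, and its up-sets form a Heyting algebra closed under the operators $[a]$. Let $\mathcal{H}(\K)$ be the variety generated by these algebras.

\begin{corollary}\label{c:heyting}
In this situation, suppose that $\C$ admits filtration and $\K$ has shortcuts. Then every homomorphism between finitely presented algebras of $\mathcal{H}(\K)$ induces an open map of Esakia spaces.
\end{corollary}

\begin{proof}
Let $D(\p)\subseteq E(\p)$ be the clopen subspace defined by $\boxplus\bigwedge_{p\in\p}(p\to[i]p)$, and $A(\p)$ its algebra. Let $H(\p)\subseteq A(\p)$ be generated from $\p$ by the bounded lattice operations, the operators $[a]$, and the implication $[i](\neg x\vee y)$. By Proposition~\ref{p:basic}(1), the points of $\K$-models whose variables denote up-sets give a dense subset of $D(\p)$. Hence $H(\p)$ is the free algebra of $\mathcal{H}(\K)$ on $\p$.

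For $x,y\in H(\p)$ we have $[a](\neg x\vee y)=[a][i](\neg x\vee y)\in H(\p)$. It follows that $H(\p)$ generates $A(\p)$ as a Boolean algebra, so the Esakia space of $H(\p)$ is homeomorphic to $D(\p)$, naturally in $\p$. The projections $D(\p,\q)\to D(\p)$ are open by Theorem~\ref{t:horn}. Finitely generated congruences of $H(\p)$ correspond to principal filters of elements $\boxplus\phi$. We conclude as in the proof of (2)$\Rightarrow$(1).
\end{proof}

\begin{example}\label{e:positive}
The following classes satisfy the conditions of Theorem~\ref{t:horn}.
\begin{enumerate}
\item The grammar $a\to aa$ gives $\GL$, and adding $a\to\eps$ gives $\Grz$. For the latter, Corollary~\ref{c:heyting} is the theorem of \cite{vGR18}.
\item For $n\geq1$, the grammar $a\to a^{n+1}$ gives Sacchetti's logic \cite{Sac01}, axiomatised by $\Box(\Box^np\to p)\to\Box p$. This follows from Proposition~\ref{p:axioms} below, since the instance of this axiom for $p\wedge\Box^np$ yields $\Box p\to\Box^{n+1}p$. These logics are not transitive for $n\geq2$.
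\item The grammar $a\to aa\mid ba$, $b\to bb\mid ab$ gives the bimodal provability logic $\mathrm{CS}$ \cite{Vis95}. The words $aa$, $bb$ and $aba$ are self-embedding, and every word of length $4$ contains one of them.
\item The grammar $i\to ii\mid\eps$, $a\to aa\mid ia\mid ai$ describes finite frames for intuitionistic G\"odel--L\"ob logic, and adding $i\to a$ gives finite frames for its strong version. The words $ii$, $aa$ and $aia$ are self-embedding, so Corollary~\ref{c:heyting} applies.
\item Let $\Sigma$ be a finite group, with a production $c\to ab$ whenever $c$ is the product of $a$ and $b$. A long word has two prefixes with the same last letter and the same product, and hence a self-embedding factor.
\item Let $\Sigma=\{0,\dots,n\}$. Require $R_mR_k\cup R_kR_m\subseteq R_m$ for $m\leq k$, and that $xR_ky$ and $xR_mz$ imply $yR_mz$ for $m<k$. The acyclic frames are the finite frames of Beklemishev's logic $\mathrm{J}$ \cite{Bek10}; the last clause is not a production. Every long word has two occurrences of a letter with no smaller letter between them, so the inclusions alone give shortcuts. For a filtration, identify points that agree on all $\psi$ and $[l]\psi$ with $\psi\in\Phi$ and $l\in\Sigma$. Put $\pi(w)R_k\pi(w')$ if, for all $\psi\in\Phi$, the points $w,w'$ agree on $[m]\psi$ for $m<k$, and $w\models[k]\psi$ implies $w'\models\psi\wedge\bigwedge_{l\geq k}[l]\psi$.
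\end{enumerate}
\end{example}

\begin{example}
Consider the grammar $a\to aa$, $b\to bb$, $c\to a\mid b\mid cc$. Its logic has three L\"ob modalities, and is weakly transitive because $L_c$ contains every non-empty word. However, no word $(ab)^n$ has a self-embedding factor. So the logic lacks uniform interpolation, and its variety is not coherent. Adding the single production $a\to ab$ restores all the conditions of Theorem~\ref{t:horn}: a long word contains two occurrences of $c$ or one of $aa$, $bb$, $aba$.
\end{example}

\section{Grammars and well-quasi-orders}\label{s:grammars}

Fix a grammar $\G$. For a language $L$ and a word $u$, the \emph{residual} $u^{-1}L$ is $\{v\mid uv\in L\}$. A language is regular iff it has finitely many residuals. In the next lemma, the equivalence of (i) and (iii) is from \cite{BEH85}, and the final assertion is from \cite{EHR83}. We give a proof because we also need (ii).

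\begin{lemma}\label{l:words}
The following are equivalent.
\begin{itemize}
\item[(i)] Every sufficiently long word has a self-embedding factor.
\item[(ii)] For each $k$, every sufficiently long word whose positions are coloured with $k$ colours has a self-embedding factor whose first and last positions have the same colour.
\item[(iii)] The derivation order is a well-quasi-order.
\end{itemize}
If they hold, then each $L_a$ is regular.
\end{lemma}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and choose $N$ such that all words of length $N$ have a self-embedding factor. Define sets of words by
\[
A_0(a):=\{a\},\qquad A_{r+1}(a):=a\,B_r(a)^*,
\]
where $B_r(a)$ is the union of the products $A_r(b_1)\cdots A_r(b_m)A_r(a)$ over all words $ab_1\cdots b_ma\in L_a$ of length at most $N$, with $m\geq0$. We call the elements of $B_r(a)$ \emph{blocks}. By induction, $A_r(a)\subseteq A_{r+1}(a)\subseteq L_a$, and all words in $A_r(a)$ and $B_r(a)$ end with $a$.

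\smallskip
\noindent\textbf{Claim.} Every word can be written as $v_1\cdots v_h$ with $v_j\in A_{N-j}(b_j)$, where $b_1\cdots b_h$ has no self-embedding factor. In particular, $h<N$.

\begin{proof}[Proof of Claim]
Given such a factorisation, append a letter $b$. If $b_1\cdots b_hb$ has no self-embedding factor, put $v_{h+1}:=b$. Otherwise, some suffix $b_j\cdots b_hb$ is self-embedding. Then $v_{j+1}\cdots v_hb\in B_{N-j-1}(b_j)$, so $v_j\cdots v_hb\in A_{N-j}(b_j)$. Take this word as the new last factor.
\end{proof}

A word of $A_{r+1}(a)$ with fewer than $k$ blocks consists of one letter and at most $kN$ words from the sets $A_r(b)$. By the Claim and induction on $r$, every sufficiently long word therefore has a factor $au_1\cdots u_k$ with $u_1,\dots,u_k$ in a common set $B_r(a)$. Mark the initial $a$ and the last letter of each $u_t$. Two of these $k+1$ positions have the same colour. The factor they delimit has the form $au_s\cdots u_t$, so it is self-embedding. This proves (ii).

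For (iii), we show by induction that each $A_r(a)$ is well-quasi-ordered; the Claim then finishes the argument, since finite unions and finite products of well-quasi-ordered languages are well-quasi-ordered. By the inductive hypothesis $B_r(a)$ is well-quasi-ordered. By Higman's lemma \cite{Hig52}, any infinite sequence in $A_{r+1}(a)$ has a term $au_1\cdots u_k$ and a later term $au'_1\cdots u'_l$ with $u_t\preccurlyeq u'_{j_t}$ for some $j_1<\dots<j_k$. Each remaining block $u'$ can be inserted, because it immediately follows a letter $a$ and $a\preccurlyeq au'$. Hence $au_1\cdots u_k\preccurlyeq au'_1\cdots u'_l$.

Now assume (iii). The residuals $u^{-1}L_a$ are upward closed for $\preccurlyeq$, and they increase with $u$. If there were infinitely many, we would get an infinite strictly increasing sequence of upward closed sets, which is impossible in a well-quasi-order. So each $L_a$ is regular.

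Suppose that (i) fails. The words without self-embedding factors then form an infinite regular language, closed under factors. By pumping, some periodic word $u^\omega$ has no self-embedding factor. Choose $u\neq\eps$ as short as possible. By (iii), some prefix of $u^\omega$ is $\preccurlyeq$-below a longer prefix. Consider the first letter $a$ that is replaced by a word of length at least $2$. After a cyclic shift of $u$, we find that $u^\omega$ has a prefix $aw\in L_a$ with $w\neq\eps$. Write $u^m=awv$ with $|v|<|u|$. If $|v|=|u|-1$, then $aw=u^{m-1}a$ is self-embedding, which is excluded. So $|av|<|u|$, and by minimality $(av)^\omega$ has a self-embedding factor $bsb$. In its prefix $bs$, replace by $aw$ every $a$ that begins a period $av$. The result is a factor of $u^\omega$ which lies in $L_b$ and still begins and ends with $b$, a contradiction.
\end{proof}

A finite rooted tree with edges labelled by letters determines a frame in $\K_\G$: put $xR_ay$ if $y$ is $x$ or a descendant of $x$, and the word read from $x$ to $y$ lies in $L_a$. We call it the \emph{closure} of the tree.

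\begin{proof}[Proof that Theorem~\ref{t:horn} implies Theorem~\ref{t:grammar}]
Conditions (6) and (7) are equivalent by Lemma~\ref{l:words}, and each of (1)--(4) implies (5). Assume (5). Regard a long word $a_1\cdots a_n$ as a tree with one branch, take its closure, and set $c_i:=a_i$. A shortcut $i<j$ says that $a_i\cdots a_j$ is self-embedding. Thus (7) holds.

Assume (7). Every frame in $\C_\G$ satisfies $R_u\subseteq R_a$ for $u\in L_a$, so Lemma~\ref{l:words}(ii) gives (5). It remains to show that $\C_\G$ admits filtration. We use the usual construction for regular grammars; cf.\ \cite{DdN05,KSZ14}.

Let $\mathcal{R}$ be the finite set of all residuals of the languages $L_a$. For $K\in\mathcal{R}$, write $w\models[K]\psi$ if $w\models[u]\psi$ for all $u\in K$. Given a $\K_\G$-model $M$, let $\pi\colon M\to X$ identify the points that agree on $\psi$ and on $[K]\psi$ for all $\psi\in\Phi$ and $K\in\mathcal{R}$. The size of $X$ is bounded independently of $M$. Put $\pi(w)R_a\pi(w')$ if
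\[
w\models[K]\psi\ \Longrightarrow\ w'\models[a^{-1}K]\psi\qquad\text{for all }\psi\in\Phi,\ K\in\mathcal{R}.
\]
Then $\pi$ is a homomorphism satisfying (F1). For (F2), note that $w\models[a]\psi$ implies $w\models[L_a]\psi$, and that $\eps\in a^{-1}L_a$. Finally, let $a\to u$ be a production and $\pi(w)R_u\pi(w')$. Then $w\models[K]\psi$ implies $w'\models[u^{-1}K]\psi$, and $a^{-1}K\subseteq u^{-1}K$. So $\pi(w)R_a\pi(w')$, which shows $X\in\C_\G$.
\end{proof}

When there are no reflexive letters, the logics satisfying our condition have simple axioms.

\begin{proposition}\label{p:axioms}
Suppose that $\Sr=\emptyset$ and that $\preccurlyeq$ is a well-quasi-order. For each $a$, choose a finite subset $U_a$ of $K_a:=\{u\neq\eps\mid au\in L_a\}$ whose upward closure is $K_a$. Then $\Lambda(\K_\G)$ is the least normal modal logic containing $[a]p\to[u]p$ for each production $a\to u$, and
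\[
[a]\Big(\bigwedge_{u\in U_a}[u]p\to p\Big)\to[a]p\qquad(a\in\Sigma).
\]
In particular, it is decidable.
\end{proposition}

\begin{proof}
The displayed axiom is valid: if $[a]p$ fails at a point, consider a last $R_a$-successor refuting $p$.

For completeness, let $\phi$ fail at a point of the canonical model of the axioms. This model satisfies $R_u\subseteq R_a$ for all $u\in L_a$. Grow a tree of its points from the given one, as follows. For each node and each subformula $[a]\psi$ of $\phi$ false there, add along an edge labelled $a$ an $R_a$-successor that refutes $\psi$ and satisfies $[u]\psi$ for all $u\in U_a$. Colour this edge with $\psi$. The new node satisfies $[u]\psi$ for all $u\in K_a$. Hence no branch has a self-embedding factor whose first and last edges have the same colour. By Lemma~\ref{l:words}(ii), the tree is finite.

All edges of its closure are edges of the canonical model. By induction, subformulae of $\phi$ have the same truth values in the closure as in the canonical model, so $\phi\notin\Lambda(\K_\G)$. A finitely axiomatised logic with the finite model property is decidable.
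\end{proof}

\section{Paths without shortcuts compute parity}\label{s:parity}

We use the theorem of Furst, Saxe and Sipser \cite{FSS84} and Ajtai \cite{Ajt83}: the parity of $n$ bits cannot be computed by Boolean circuits of constant depth and size polynomial in $n$, even with gates of unbounded fan-in.

\begin{proof}[Proof of Proposition~\ref{p:necessary}]
Suppose that $\K$ does not have shortcuts. Then there is a finite set of colours such that, for every $n$, some frame in $\K$ contains a coloured path $x_0R_{a_1}x_1\cdots R_{a_n}x_n$ without shortcuts. By doubling the set of colours, we may assume that consecutive colours differ. By acyclicity the $x_i$ are distinct. They form a subframe $M_n\in\K$.

Let $\p$ consist of variables $r$, $s$, $u_c$ and $v_{a,c}$, where $c$ ranges over colours and $a$ over letters. On $M_n$, let $s$ hold only at $x_0$. For $1\leq i\leq n$, let $u_{c_i}$ hold at $x_i$ and $v_{a_i,c_i}$ at $x_{i-1}$; these variables hold nowhere else. The values of $r$ at $x_0,\dots,x_{n-1}$ are arbitrary input bits, and $r$ is false at $x_n$. Observe that
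\begin{equation}\label{e:unique}
x_i\text{ is the only $R_{a_i}$-successor of $x_{i-1}$ satisfying }u_{c_i}.
\end{equation}
Indeed, $x_j$ is excluded for $j>i$ by the absence of shortcuts, for $j=i-1$ by its colour or lack of one, and for $j<i-1$ by acyclicity.

With $\oplus$ denoting exclusive disjunction and $q$ a new variable, put
\begin{equation}\label{e:delta}
\delta(\p,q):=\bigvee_{a,c}\Big(v_{a,c}\wedge\big(r\oplus\langle a\rangle(u_c\wedge q)\big)\Big),
\qquad
\phi:=(q\leftrightarrow\delta)\wedge(s\to\neg q).
\end{equation}
Call $i$ \emph{odd} if $r$ holds at an odd number of the points $x_i,\dots,x_n$. Let $Z\subseteq E(\p,q)$ be the dual space of $F(\p,q)/(\phi=\top)$, and write $h:=h_{M_n}\colon M_n\to E(\p)$.

\smallskip
\noindent\textbf{Claim.} We have $h(M_n)\subseteq f(Z)$ if, and only if, the number of true input bits is even.

\begin{proof}[Proof of Claim]
If this number is even, let $q$ hold at $x_i$ exactly when $i$ is odd in the above sense. By \eqref{e:unique}, $\phi$ then holds throughout $M_n$, so $h(M_n)\subseteq f(Z)$.

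For the converse, we show by downward induction on $i$ that a point $\zeta\in Z$ with $f(\zeta)=h(x_i)$ satisfies $q$ iff $i$ is odd. For $i=n$, no $v_{a,c}$ holds at $\zeta$, so $q$ fails. Let $f(\zeta)=h(x_{i-1})$. Since $f$ and $h$ are p-morphisms, \eqref{e:unique} shows that $\zeta$ has $R_{a_i}$-successors satisfying $u_{c_i}$, and that $f$ sends all of them to $h(x_i)$. They lie in $Z$. By the inductive hypothesis, $\langle a_i\rangle(u_{c_i}\wedge q)$ holds at $\zeta$ iff $i$ is odd, and $q\leftrightarrow\delta$ completes the step. Finally, if $h(x_0)=f(\zeta)$ with $\zeta\in Z$, then $\zeta$ satisfies $s$ and hence $\neg q$. So the number of true input bits is even.
\end{proof}

The set $f(Z)$ is dual to the subalgebra of $F(\p,q)/(\phi=\top)$ generated by $\p$. If $\V(\K)$ were coherent, this subalgebra would be $F(\p)/(\theta=\top)$ for a single formula $\theta(\p)$. Then $h(M_n)\subseteq f(Z)$ would hold iff $\theta$ is true at every point of $M_n$. The latter condition is computed from the input bits by a circuit with one gate for each pair of a point and a subformula of $\theta$, followed by one conjunction. This circuit has $O(n)$ gates, and its depth depends only on $\theta$. By the Claim it computes parity, which is impossible.
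\end{proof}

\section{Reduction to finite Kripke models}\label{s:reduction}

Let $M'$ be a $\K$-model over $\p$. We say that a point $y\in M'$ \emph{lifts to} $\phi(\p,\q)$ if there are a $\K$-model $W$ over $\p,\q$, a p-morphism $g\colon W\to M'$ preserving the truth values of $\p$, and a point of $g^{-1}(y)$ satisfying $\phi$. Recall that $\sim_N$ refers only to the variables $\p$.

\begin{lemma}\label{l:lifting}
Suppose that $\C$ admits filtration and $\K$ has shortcuts. For every $\phi(\p,\q)$ there is $N$ with the following property. If $M$ is a $\K$-model over $\p,\q$, $M'$ is a $\K$-model over $\p$, and $w_0\in M$, $y_0\in M'$ satisfy $w_0\models\phi$ and $w_0\sim_Ny_0$, then $y_0$ lifts to $\phi$.
\end{lemma}

We postpone the proof to Section~\ref{s:lemma} and first draw the consequences.

\begin{proof}[Proof of Proposition~\ref{p:sufficient}]
Applying the shortcut property with one colour, we obtain $m$ such that every path of length at least $m$ can be shortened without changing its endpoints. Hence $\Lambda(\K)$ is weakly transitive.

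Given $\phi(\p,\q)$, take $N$ as in Lemma~\ref{l:lifting}. Let $\phi_R(\p)$ define the union of the $\sim_N$-classes of all points of $\K$-models that satisfy $\phi$. Then $\phi\to\phi_R\in\Lambda(\K)$. By the lemma, and since p-morphisms preserve truth,
\begin{equation}\label{e:lifts}
y\models\phi_R\iff y\text{ lifts to }\phi
\end{equation}
for every point $y$ of a $\K$-model. Suppose that $\phi\to\psi\in\Lambda(\K)$, where no variable of $\q$ occurs in $\psi$, and let $y\models\phi_R$ in a $\K$-model $M'$. Choose $g\colon W\to M'$ and $w\in g^{-1}(y)$ with $w\models\phi$. Pull back along $g$ the valuation of the remaining variables of $\psi$. Then $w\models\psi$, so $y\models\psi$. Hence $\phi_R\to\psi\in\Lambda(\K)$. The converse implication follows from $\phi\to\phi_R\in\Lambda(\K)$.
\end{proof}

The same condition governs the de Jongh--Sambin fixed point theorem.

\begin{corollary}
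Suppose that $\Sr=\emptyset$ and that $\C$ admits filtration. Then $\K$ has shortcuts if, and only if, for every $\delta(\p,q)$ in which $q$ occurs only under modal operators, there is $\theta(\p)$ with $\theta\leftrightarrow\delta(\p,\theta)\in\Lambda(\K)$.
\end{corollary}

\begin{proof}
By induction along the relations, every $\K$-model over $\p$ has exactly one valuation of $q$ making $q\leftrightarrow\delta$ true everywhere. By uniqueness, these valuations are preserved by p-morphisms that preserve $\p$. If $\K$ has shortcuts, \eqref{e:lifts} shows that this valuation is defined by $\theta:=(q\wedge\boxplus(q\leftrightarrow\delta))_R$. If $\K$ does not, take $\delta$ as in \eqref{e:delta}. The truth value of a fixed point $\theta$ at $x_0\in M_n$ would give a circuit of constant depth and $O(n)$ gates for parity.
\end{proof}

\section{Proof of Lemma~\ref{l:lifting}}\label{s:lemma}

Let $\Phi$ consist of the subformulae of $\phi$ and the variables $\p,\q$, and let $b$ be the corresponding bound for filtrations. Choose $N$ such that, in frames of $\K$, every path of length $N$ coloured with $2^b+\#\Phi$ colours has a shortcut.

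Let $M,M',w_0,y_0$ be as in the lemma, and take a filtration $\pi\colon M\to X$. For $\xi\in X$ and $\psi\in\Phi$, write $\xi\models\psi$ if the points of $\pi^{-1}(\xi)$ satisfy $\psi$; this is unambiguous by (F1). Since $\pi$ is a surjective homomorphism, $R_a$ is reflexive on $X$ for every $a\in\Sr$.

Say that a set $P\subseteq X\times M'$ \emph{supports} a pair $e=(\xi,y)$ if $\xi$ and $y$ agree on $\p$ and the following hold:
\begin{itemize}
\item[(a)] whenever $yR_az$, there is $\eta$ with $\xi R_a\eta$ and $(\eta,z)\in P\cup\{e\}$;
\item[(b)] whenever $[a]\psi\in\Phi$ and $\xi\not\models[a]\psi$, there is $(\eta,z)\in P\cup\{e\}$ with $\xi R_a\eta$, $yR_az$ and $\eta\not\models\psi$.
\end{itemize}
Starting from the empty set, add supported pairs one at a time for as long as possible. We obtain a set $P=\{e_1,\dots,e_m\}$ such that each $e_j$ is supported by $\{e_1,\dots,e_{j-1}\}$, and $P$ contains every pair that it supports. The lemma follows from two claims.

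\medskip
\noindent\textbf{Claim 1.} If $(\xi,y)\in P$ and $\xi\models\phi$, then $y$ lifts to $\phi$.

\begin{proof}[Proof of Claim 1]
We define a frame $W$ on the set $P$. If $\Sr=\emptyset$, let $W$ be the subframe of $X\times M'$. It belongs to $\C$, and it is acyclic because it maps homomorphically to $M'$, which has no loops. If $\Sr\neq\emptyset$, keep only the edges from $e_j$ to $e_l$ with $l\leq j$. Then $W$ is isomorphic to a subframe of the product of $X\times M'$ with a chain, so $W\in\C$. Indices decrease along paths, and $e_jR_ae_j$ holds iff $a\in\Sr$. In both cases, therefore, $W\in\K$, and the pairs required by (a) and (b) are $R_a$-successors in $W$.

Let a variable hold at $(\xi,y)$ iff it holds at $\xi$. By (a), the second projection $W\to M'$ is a p-morphism, and it preserves the truth values of $\p$. By induction on $\psi\in\Phi$, we have $(\xi,y)\models\psi$ in $W$ iff $\xi\models\psi$. Indeed, the Boolean cases are immediate. If $\xi\models[a]\psi$, then (F2) shows that $\psi$ holds at all $R_a$-successors of $(\xi,y)$. If $\xi\not\models[a]\psi$, then (b) provides one at which it fails. Taking $\psi=\phi$ proves the claim.
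\end{proof}

\noindent\textbf{Claim 2.} The pair $(\pi(w_0),y_0)$ belongs to $P$.

\begin{proof}[Proof of Claim 2]
Suppose not. For $z\in M'$, put $T(z):=\{\eta\in X\mid(\eta,z)\in P\}$. We construct a coloured path $(w_0,y_0),\dots,(w_N,y_N)$ in $M\times M'$ such that
\[
w_i\sim_{N-i}y_i\quad\text{and}\quad(\pi(w_i),y_i)\notin P\qquad(0\leq i\leq N).
\]
The colours are the subsets of $X$ and the formulae in $\Phi$.

Let $1\leq i\leq N$, and suppose that $w:=w_{i-1}$ and $y:=y_{i-1}$ have been chosen. The pair $e:=(\pi(w),y)$ is not supported by $P$. Since $w$ and $y$ agree on $\p$, either (a) or (b) fails.
\begin{description}
\item[Failure of (a)] There are a letter $a$ and a point $z$ with $yR_az$ for which (a) fails. We have $z\neq y$, since otherwise $a\in\Sr$ and $e$ itself would serve. Let $y_i$ be a last point of
\[
S_i:=\{z'\in M'\mid z'\neq y,\ yR_az',\ T(z')=T(z)\}.
\]
By Proposition~\ref{p:basic}(3), choose $w_i$ with $wR_aw_i$ and $w_i\sim_{N-i}y_i$. Since $\pi(w)R_a\pi(w_i)$, the failure of (a) gives $\pi(w_i)\notin T(z)=T(y_i)$. Put $a_i:=a$ and $c_i:=T(y_i)$.
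\item[Failure of (b)] There is a formula $[a]\psi\in\Phi$, false at $w$, for which (b) fails. The set
\[
S_i:=\{w'\in M\mid wR_aw',\ w'\not\models\psi\}
\]
is non-empty. It does not contain $w$, since otherwise $a\in\Sr$ and $e$ itself would serve. Let $w_i$ be a last point of $S_i$, and choose $y_i$ with $yR_ay_i$ and $w_i\sim_{N-i}y_i$. The failure of (b) gives $(\pi(w_i),y_i)\notin P$. Put $a_i:=a$ and $c_i:=\psi$.
\end{description}
In the first case $y_i\neq y_{i-1}$, and in the second $w_i\neq w_{i-1}$, so we do obtain a path. The frame $M\times M'$ belongs to $\K$. By the choice of $N$, the path has a shortcut $i<j$. Thus
\[
c_i=c_j,\qquad w_{i-1}R_{a_i}w_j,\qquad y_{i-1}R_{a_i}y_j.
\]

Suppose that the common colour is a subset of $X$. Then $T(y_j)=T(y_i)$ and $y_{j-1}\neq y_j$. Omitting repetitions from $y_i,\dots,y_j$ gives a path of positive length in $M'$. By acyclicity $y_j\neq y_{i-1}$, so $y_j\in S_i$. This contradicts the choice of $y_i$ as a last point of $S_i$.

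Suppose that the common colour is a formula $\psi$. Then $w_j\not\models\psi$, so $w_j\in S_i$. Since $w_{j-1}\neq w_j$, a path of positive length leads from $w_i$ to $w_j$. This contradicts the choice of $w_i$.
\end{proof}

Since $\pi(w_0)\models\phi$, the two claims show that $y_0$ lifts to $\phi$.\qed

\section*{Concluding remarks}

For the logics studied here, the open mapping theorem separates two kinds of behaviour. Either every choice of last witnesses comes to an end after boundedly many steps, and propositional quantifiers can be eliminated; or the frames contain long deterministic paths, along which a quantified variable can count modulo $2$. The theorems for $\IPC$, $\GL$ and $\Grz$ are the one-letter instances of the first alternative.

Our results leave three questions open. First, we do not know whether shortcuts suffice for every modally definable Horn class, without a filtration hypothesis. Second, logics such as $\mathrm{K}$ have uniform interpolation without being weakly transitive, and Theorem~\ref{t:grammar} does not determine which grammar logics behave in this way. Third, condition (7) is decidable when the languages $L_a$ are given by finite automata, since it then asserts that a regular language is finite. For arbitrary grammars, Theorem~\ref{t:grammar} identifies the problem of recognising the open mapping property with that of recognising well-quasi-ordered derivation relations \cite{BEH85,Kun05}. As far as we know, the decidability of the latter has not been settled.

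\end{document}
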